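\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\val}{\mathrm{v}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\rf}[1]{\left\lceil#1\right\rceil}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

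\title[Shorter segments of the inversive generator]
{Shorter segments of the inversive congruential generator modulo $2^t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'erai and Shparlinski (2020) have estimated exponential sums over $N$
consecutive terms of the inversive congruential generator modulo $2^t$ by
$O(N^{1-\eta\rho^2})$, where $\rho=(\log N)/t$. This is nontrivial for
$\log N\gg t^{2/3}$. We replace $\rho^2$ by $\rho$, and hence $2/3$ by $1/2$,
for all but $2^{\sigma t}$ multipliers, for any fixed $\sigma>0$ and uniformly
in the frequency, the starting point and the other coefficients of the
generator. We also obtain a sharper form of their theorem for every multiplier,
whose range is optimal when the multiplier is $2$-adically close to $\pm1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on the inversive generator}

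Let $t\ge3$ and let $\cR_t=\Z/2^t\Z$ be represented by $\{0,\ldots,2^t-1\}$.
The inversive congruential generator iterates a M\"obius transformation on the
units of $\cR_t$. As in~\cite[Section~1.1]{MS} we consider the split case, in
which it produces a sequence
\begin{equation}\label{eq:seq}
u_n=\frac{a}{g^n-b}+c\in\cR_t,\qquad a,g\ \text{odd},\quad b\ \text{even}.
\end{equation}
We call $g\ne1$ the \emph{multiplier}, write $\tau$ for its order modulo $2^t$,
and let $2^\beta$ be the exact power of $2$ dividing $g^2-1$, so that
$\beta\ge3$. The distribution of a segment of~\eqref{eq:seq} is governed by the
sums
$$
S_h(L,N)=\sum_{n=L}^{L+N-1}\e\left(hu_n/2^t\right),\qquad \e(x)=\exp(2\pi ix),
$$
whose length we measure by
$$
\rho=\frac{\log N}{t}.
$$

\subsection{Motivation}

Niederreiter and Winterhof~\cite{NW}, following~\cite{NS}, have treated
segments of length $N\ge2^{(1/2+\eps)t}$. M\'erai and
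Shparlinski~\cite[Theorem~1.1]{MS} have reached much shorter ones: for odd $h$
and some absolute constants $c_0,\eta>0$,
\begin{equation}\label{eq:MS}
|S_h(L,N)|\le c_0N^{1-\eta\rho^2},\qquad 2^{8\beta}<N\le\tau .
\end{equation}
This is nontrivial when $\log N$ exceeds a large multiple of
$\max\{t^{2/3},\beta\}$, and to our knowledge it has not been improved. The
exponent $2/3$ is characteristic of Vinogradov's method. It goes back to
Korobov~\cite{Kor} for the linear generator, which corresponds to $b=0$ (see
the account in~\cite{Van}), and it reappears for the matrix
generator~\cite{MS2}. Bounds on average over the initial value, such as those
of~\cite{NS2} for prime moduli, are of a different nature, since they do not
control all segments of one and the same sequence.

Here we keep the full uniformity of~\eqref{eq:MS} in $a,b,c,h,L$ and lower the
exponent to $1/2$ for all multipliers outside a very thin set. We also replace
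the condition $N>2^{8\beta}$ by one which is best possible up to a constant in
the exponent.

\subsection{Our results}

Below, $c_0,c_1,\eta,\eta_0$ are positive absolute constants. We allow
$N\le4^t$, which includes $N\le\tau$ and is convenient for the discrepancy.
We begin with a bound for every multiplier.

\begin{theorem}\label{thm:all}
Let $(u_n)$ be given by~\eqref{eq:seq} and let
$2^{\min\{8\beta,\,c_1\beta^2/t\}}<N\le4^t$. Then for all $L$ and all odd $h$,
$$
|S_h(L,N)|\le c_0N^{1-\eta(\rho+\beta/t)^2/\log(2+\beta/\log N)}.
$$
\end{theorem}

This contains~\eqref{eq:MS}. If $\beta=t^\gamma$ with $2/3<\gamma<1$,
then~\eqref{eq:MS} needs $\log N\gg t^\gamma$, whereas Theorem~\ref{thm:all}
is nontrivial for $\log N\ge t^{\max\{2-2\gamma,\,2\gamma-1\}+\eps}$. Moreover,
for $\beta\ge t^{3/4}(\log t)^{1/4}$ it gives $S_h(L,N)=o(N)$ as soon as
$t\beta^{-2}\log N\to\infty$. The next example shows that this range is optimal.

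\begin{prop}\label{prop:sharp}
Suppose that $\beta\ge7$ and $\beta-1$ divides $t$. Let $g=1+2^{\beta-1}$,
$a=-1$, $b=2$ and $c=0$. Then $|S_1(0,N)|\ge0.9N$ for all
$N\le2^{(\beta-1)(\beta-6)/t-1}$.
\end{prop}

The value of $|S_h(L,N)|$ depends only on $N$ and the triple
$(hag^{-L},bg^{-L},g)$. Our main result says that, of about $2^{3t}$ such
triples, very few prevent us from replacing $\rho^2$ by $\rho$
in~\eqref{eq:MS}.

\begin{theorem}\label{thm:main}
For every $t\ge3$ and $0<\sigma\le1/2$ there is a set
$\cE_t(\sigma)\subseteq\cR_t^3$ with $\#\cE_t(\sigma)\le2^{\sigma t}$ and the
following property. If $(u_n)$ is given by~\eqref{eq:seq}, $h$ is odd and
$(hag^{-L},bg^{-L},g)\notin\cE_t(\sigma)$, then
\begin{equation}\label{eq:main}
|S_h(L,N)|\le c_0N^{1-\eta\rho\sigma/\log(1/\sigma)},
\qquad 2^{8\beta}<N\le4^t .
\end{equation}
In particular, for all but at most $2^{\sigma t}$ multipliers $g$, the
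bound~\eqref{eq:main} holds simultaneously for all odd $a,h$, all even $b$ and
all $c,L$.
\end{theorem}

Since $N^{-\rho}=\exp(-(\log N)^2/t)$, for fixed $\sigma$ the
bound~\eqref{eq:main} is nontrivial once $\log N$ exceeds a large multiple of
$t^{1/2}$. We may also let $\sigma$ vary. For example, for
$\log N=t^{1/2+\gamma}$ with $0<\gamma<1/6$, cancellation fails for at most
$\exp(t^{1-2\gamma+o(1)})$ triples with $2^{8\beta}<N$. For a multiplier which
is fixed as $t$ grows, we obtain the following.

\begin{cor}\label{cor:dim}
For every $2$-adic unit $g$ outside a set of Hausdorff dimension zero there are
$c(g),\eta(g)>0$ such that
$$
|S_h(L,N)|\le c(g)N^{1-\eta(g)\rho}
$$
for all $t\ge3$, all $N\le4^t$, all odd $a,h$, all even $b$ and all $c,L$.
\end{cor}

Let $D(L,N)$ be the discrepancy of the points $u_n/2^t\in[0,1)$, $L\le n<L+N$.
The next result improves~\cite[Theorem~1.2]{MS} in the same two ways.

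\begin{theorem}\label{thm:discr}
Let $(u_n)$ be given by~\eqref{eq:seq} and let $N\le\tau$.
\begin{enumerate}
\item[(i)] If $N>2^{\min\{8\beta,\,2c_1\beta^2/t\}}$, then
$D(L,N)\ll N^{-\eta_0(\rho+\beta/t)^2/\log(2+\beta/\log N)}$.
\item[(ii)] Let $0<\sigma\le1/2$. For all but at most $2^{\sigma t}$
multipliers $g$, we have $D(L,N)\ll N^{-\eta_0\rho\sigma/\log(1/\sigma)}$
for all $a,b,c,L$ and all $N>2^{8\beta}$.
\end{enumerate}
\end{theorem}

We do not prove that $\cE_t(\sigma)$ can be taken empty. Thus, for a prescribed
multiplier with small $\beta$, such as $g=3$, the exponent $2/3$ remains the
best known for the worst choice of the other parameters.

As in~\cite{Kor,MS}, we pass to Weyl sums of growing degree by a $2$-adic
expansion. However, instead of estimating one sum, we count the parameters for
which the sum is large. A product of many large sums is an average of Weyl
sums, and we arrange that different choices of the factors give different Weyl
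sums. A mean value theorem then limits the number of choices.

\section{Preparation}

\subsection{Notation}

All implied constants in $O$, $\ll$ and $\gg$ are absolute. We write $\Z_2$,
$\Z_2^*$ and $\Q_2$ for the $2$-adic integers, units and numbers, and $\val$
for the $2$-adic order. The order of a vector is the least order of its
coordinates. We regard $\e$ also as a character of $\Q_2/\Z_2=\Z[1/2]/\Z$, and
we often use that $\val(j!)\le j$. The symbol $\E$ denotes expectation.

\subsection{The $2$-adic form of the sequence}

Fix $\beta\ge3$ and let $\cP=\Z_2^*\times2\Z_2\times\Z_2^*$. For
$z=(a,b,w)\in\cP$ and $y\in\Z_2$ put
$$
f_z(y)=\frac{a}{\exp(2^\beta wy)-b},\qquad
W_z(X)=\frac1X\sum_{y=0}^{X-1}\e\left(f_z(y)/2^t\right),
$$
where $\exp$ is the $2$-adic exponential. Expanding in powers of $b$, we obtain
\begin{equation}\label{eq:Taylor}
f_z(y)=\sum_{j\ge0}\frac{(-2^\beta y)^j}{j!}A_j(z),\qquad
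A_j(z)=aw^j\sum_{i\ge0}(i+1)^jb^i .
\end{equation}
Each $A_j(z)$ is a unit, and $\val(A_j(z)-A_j(z'))\ge\val(z-z')$.

For an integer $y_0$ let $z[y_0]=(a\theta,b\theta,w)$, where
$\theta=\exp(-2^\beta wy_0)$. Then
\begin{equation}\label{eq:shift}
f_z(y_0+y)=f_{z[y_0]}(y),\qquad \val(z[y_0]-z'[y_0])=\val(z-z').
\end{equation}
For the second identity, note that neither the map $z\mapsto z[y_0]$ nor its
inverse $z\mapsto z[-y_0]$ decreases the order of a difference.

\subsection{Separation of the coefficients}

Collecting even and odd powers of $b$, we write $A_j=\Phi_j+2^j\Psi_j$ with
$$
\Phi_j(z)=aw^jE_j(b^2),\quad E_j(B)=\sum_{i\ge0}(2i+1)^jB^i,\quad
\Psi_j(z)=abw^j\sum_{i\ge0}(i+1)^jb^{2i}.
$$

\begin{lemma}\label{lem:pair}
For distinct $z,z'\in\cP$ put $\nu=\val(z-z')$ and
$$
\nu^*=\min\{\val(a-a'),\val(b^2-b'^2),\val(w-w')\}\ge\nu .
$$
\begin{enumerate}
\item[(i)] The order of $\Phi_j(z)-\Phi_j(z')$ is at least $\nu^*$. If $\nu^*$
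is finite, it is at most $\nu^*+2$ for one of any three consecutive $j\ge0$.
\item[(ii)] The order of $\Psi_j(z)-\Psi_j(z')$ is at least $\nu$, with
equality if $\nu^*>\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both lower bounds are clear. If $\nu^*>\nu$, then $\val(b-b')=\nu$. Since
$\Psi_j(z)$ is $b$ times a unit whose residue modulo $2^{\nu^*}$ is the same
for $z$ and $z'$, we get~(ii).

To finish~(i), we use the identity
$$
E_jE_{j+2}-E_{j+1}^2=4\sum_{0\le i<i'}(i-i')^2(2i+1)^j(2i'+1)^jB^{i+i'}.
$$
It shows that $\Phi_j\Phi_{j+2}/\Phi_{j+1}^2=1+4b^2U(b^2)$ for some
$U\in\Z[[B]]$ with $U(0)=3^j$. Hence the values of this quotient at $z$ and
$z'$ differ by a number of order exactly $2+\val(b^2-b'^2)$. Suppose that the
units $\Phi_i(z)$ and $\Phi_i(z')$ are congruent modulo $2^{\nu^*+3}$ for
$i=j,j+1,j+2$. Then $b^2\equiv b'^2$ modulo $2^{\nu^*+1}$. To the same modulus
we deduce $aw^i\equiv a'w'^i$ for $i=j,j+1$, whence $w\equiv w'$ and
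$a\equiv a'$. This contradicts the definition of $\nu^*$.
\end{proof}

We now show that several such differences cannot cancel each other for all $j$
in a long interval, once they are weighted by suitable powers of $2$. The
weights play the part of Vinogradov's diminishing ranges in Waring's problem,
see~\cite[Chapter~5]{Vau}.

\begin{lemma}\label{lem:sep}
Let $K\ge2$, $\ell\ge1$, $P\ge1$ and $T\ge0$ be integers. Let $\cJ$ be a set of
consecutive integers, all at least $j_0>0$, with
$$
\#\cJ>16P/(Kj_0)+24 .
$$
Suppose that $(z_0,\ldots,z_{\ell-1})\ne(z_0',\ldots,z_{\ell-1}')$ are tuples in
$\cP^\ell$ such that $T\le\val(z_i-z_i')<T+P$ whenever $z_i\ne z_i'$. Then for
some $j\in\cJ$,
$$
\val\left(\sum_{i=0}^{\ell-1}2^{Kij}\left(A_j(z_i)-A_j(z_i')\right)\right)
\le T+P+K\ell j .
$$
\end{lemma}

\begin{proof}
For $z_i\ne z_i'$ define $\nu_i$ and $\nu_i^*$ as in Lemma~\ref{lem:pair}. The
$i$th summand splits into a $\Phi$-term and a $\Psi$-term, whose orders are
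bounded below by the linear functions
$$
j\mapsto\nu_i^*+Kij\qquad\text{and}\qquad j\mapsto\nu_i+(Ki+1)j .
$$
We omit the first if $\nu_i^*=\infty$. All these functions have distinct
integer slopes. Let $\varphi(j)$ be their minimum. If $i_0$ is the least index
with $z_{i_0}\ne z_{i_0}'$, then
\begin{equation}\label{eq:env}
\varphi(j)\le T+P-1+(Ki_0+1)j\le T+P+K\ell j-2,\qquad j\in\cJ .
\end{equation}
Both functions with index $i$ are at least $T+Kij$. So they can attain the
minimum on $\cJ$ only if $0\le i-i_0<P/(Kj_0)+1/2$, which leaves at most
$2P/(Kj_0)+3$ functions. Each of them attains the minimum on an interval.
Hence one function is minimal at nine consecutive points of $\cJ$.

At the middle three of these points, every other function is at least
$\varphi(j)+3$. By Lemma~\ref{lem:pair}, at one of the three points the term
belonging to the minimal function has order at most $\varphi(j)+2$. (If this is
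a $\Psi$-term, then minimality forces $\nu_i^*\ge\nu_i+j>\nu_i$, so
that~(ii) applies.) At that point the whole sum has order at most
$\varphi(j)+2$, and~\eqref{eq:env} concludes the proof.
\end{proof}

\subsection{A form of the Vinogradov mean value theorem}

Let $N_{k,n}(M)$ count the integer solutions of
$$
x_1^j+\ldots+x_k^j=y_1^j+\ldots+y_k^j\quad(1\le j\le n),\qquad 0\le x_i,y_i<M .
$$
For $k$ of order $n^2$, the explicit bound of Ford~\cite{Ford} used
in~\cite{MS} carries a constant $n^{O(n^3)}$; see also~\cite{Ste}. This would
cost a logarithmic factor in our range, so we prove a bound with the constant
$2^{O(n^3)}$. The proof is the $p$-adic iteration of Linnik~\cite{Lin} and
Karatsuba~\cite{Kar}, carried out with $p=2$ by means of a broad--narrow
alternative in the spirit of Bourgain and Guth~\cite{BG}.

\begin{lemma}\label{lem:mvt}
Let $n\ge7$, $r\ge1$ and $\mu\ge0$ be integers, $k=nr$ and $M=2^\mu$. Then
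$$
N_{k,n}(M)\le2^{11nk}M^{2k-\vartheta_r},\qquad
\vartheta_r=\frac{n(n+1)}2\left(1-\left(1-\frac1n\right)^r\right).
$$
\end{lemma}

\begin{proof}
Let $s$ be the least integer with $2^s\ge4n^4$, so that $s\le3n$. For
$0\le i\le\mu$, a \emph{class of level $i$} is the part of a residue class
modulo $2^i$ lying in $[0,M)$. For a class $\cC$ of level $i$ and
$\alpha\in(\mathbb R/\Z)^n$, let $G_\cC(\alpha)$ be the mean of
$\e(\alpha_1x+\ldots+\alpha_nx^n)$ over $x\in\cC$. Let $F_\cC$ be the mean of
$|G_{\cC'}|$ over the classes $\cC'\subseteq\cC$ of level $\min\{i+s,\mu\}$. We
write $G$ and $F$ in the case $i=0$, and put $I_r(\mu)=\int F^{2nr}\,d\alpha$.

By the triangle inequality, passing to finer classes cannot decrease the mean
of $|G_{\cC'}|$. In particular $|G|\le F$, and $F$ is at most the mean of
$F_\cC$ over the classes of any given level. The substitution $x=\xi+2^ix'$
induces a surjective, hence measure preserving, endomorphism of the torus of
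coefficients. Therefore
\begin{equation}\label{eq:rescale}
\int F_\cC^{2nr}\,d\alpha=I_r(\mu-i)\qquad\text{for $\cC$ of level $i$.}
\end{equation}
Since $N_{k,n}(M)=M^{2k}\int|G|^{2k}\,d\alpha$, it suffices to prove that
$$
I_r(\mu)\le B_r(\mu):=2^{11n^2r-\vartheta_r\mu},\qquad r,\mu\ge0 .
$$
As $F\le1$ and $\vartheta_r\le r(n+1)/2$, this is trivial for $r=0$ and for
$\mu\le s$. We use induction on $r$ and, for fixed $r$, on $\mu$. Let $r\ge1$
and $\mu>s$. For $\alpha$ with $F(\alpha)>0$, give each class $\cC'$ of level
$s$ the probability $\pi(\cC')=2^{-s}|G_{\cC'}|/F$. Call $\alpha$
\emph{narrow} if some class $\cC$ of some level $1\le i\le s$ has total
probability $\pi(\cC)>2^{-i/2}$, and \emph{broad} otherwise.

Since $\pi(\cC)\le2^{-i}F_\cC/F$, in the narrow case we have
$F\le2^{-i/2}F_\cC$. By~\eqref{eq:rescale} and the inequality
$k-\vartheta_r\ge3$, the narrow $\alpha$ contribute to $I_r(\mu)$ at most
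\begin{equation}\label{eq:narrow}
\sum_{i=1}^s2^{i-ik}B_r(\mu-i)
=B_r(\mu)\sum_{i=1}^s2^{-i(k-1-\vartheta_r)}\le\frac13B_r(\mu).
\end{equation}

Now let $\alpha$ be broad, and draw classes $\cC_1,\ldots,\cC_n$ of level $s$
independently according to $\pi$. Let $V$ be the number of triples $(p,q,i)$
with $p<q$ and $1\le i\le s$ for which $\cC_p$ and $\cC_q$ lie in one class of
level $i$. Each of these events has probability at most $2^{-i/2}$. Thus
$\E V\le5n^2/4$, and two of the $\cC_p$ coincide with probability at most
$1/4$. Call a tuple \emph{good} if its classes are distinct and $V\le5n^2$.
The good tuples have probability at least $1/2$, so the Cauchy inequality gives
$$
F^{2n}\le4\cdot2^{-sn}\sum_{\text{good}}\ \prod_{p=1}^n|G_{\cC_p}|^2 .
$$
Put $\gamma=\fl{\mu/n}$. By convexity, $F^{2k-2n}$ is at most the mean of
$F_\cD^{2k-2n}$ over the classes $\cD$ of level $\gamma$. Hence, for some good
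tuple and some such $\cD$, the broad $\alpha$ contribute at most
\begin{equation}\label{eq:broad}
4\int F_\cD^{2k-2n}\prod_{p=1}^n|G_{\cC_p}|^2\,d\alpha .
\end{equation}

Let $\xi\in\cD$. The function $F_\cD$ does not change if we add
$\sum_{j=1}^n\theta_j2^{-\gamma j}(x-\xi)^j$, with integers $\theta_j$, to the
polynomial in the exponent. The average of $\prod_p|G_{\cC_p}|^2$ over
$0\le\theta_j<2^{\gamma j}$ is at most the probability that
\begin{equation}\label{eq:Linnik}
\sum_{p=1}^n(x_p-\xi)^j\equiv\sum_{p=1}^n(x_p'-\xi)^j\pmod{2^{\gamma j}},
\qquad 1\le j\le n,
\end{equation}
for independent uniform $x_p,x_p'\in\cC_p$. Fix the $x_p'$. As $\gamma n\le\mu$,
we may let each $x_p$ be uniform on the corresponding coset of $2^s\Z_2$. These
cosets are disjoint, so by Newton's identities the left sides
of~\eqref{eq:Linnik} define an injective map from their product to $\Z_2^n$.
Its Jacobian is $\pm n!\prod_{p<q}(x_p-x_q)$, which has order at most $n+V$. By
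the $2$-adic change of variables formula~\cite[Section~7.4]{Igu}, the
probability of~\eqref{eq:Linnik} is at most
$$
2^{sn+n+V-\gamma n(n+1)/2}\le2^{9n^2-\gamma n(n+1)/2}.
$$
From $\vartheta_r=\vartheta_{r-1}+(n(n+1)/2-\vartheta_{r-1})/n$ and
$\gamma>\mu/n-1$ we obtain
$$
\gamma n(n+1)/2+\vartheta_{r-1}(\mu-\gamma)\ge\vartheta_r\mu-n^2 .
$$
Therefore, by~\eqref{eq:rescale}, the quantity~\eqref{eq:broad} is at most
$$
2^{2+9n^2-\gamma n(n+1)/2}B_{r-1}(\mu-\gamma)\le2^{2-n^2}B_r(\mu)
\le\frac12B_r(\mu).
$$
Together with~\eqref{eq:narrow}, this completes the induction.
\end{proof}

\subsection{Weyl sums with random coefficients}

We use Lemma~\ref{lem:mvt} through the following inequality of large sieve
type.

\begin{lemma}\label{lem:sieve}
Let $n\ge7$, $\Lambda\ge1$ and $\mu\ge0$ be integers, $k=\Lambda n^2$,
$M=2^\mu$ and $\cJ\subseteq\{1,\ldots,n\}$. Let $\alpha\in\Q_2^n$ be a random
vector with finitely many values such that always $M^j\alpha_j\in\Z_2$ for
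$j\in\cJ$. Let $\Pi$ be the probability that two independent copies satisfy
$\alpha_j-\alpha_j'\in\Z_2$ for all $j\in\cJ$. Then for any fixed complex
weights with $|\omega_x|\le1$,
$$
\left(\E\left|\frac1M\sum_{x=0}^{M-1}\omega_x\,
\e(\alpha_1x+\ldots+\alpha_nx^n)\right|\right)^{2k}
\le2^{12nk}M^{n^2e^{-\Lambda}}\,\Pi .
$$
\end{lemma}

\begin{proof}
Denote the normalised sum by $G(\alpha)$. We have
$G(\alpha)^k=\sum_y\lambda_y\e(\alpha\cdot y)$, where $y$ runs over the integer
vectors with $0\le y_j<kM^j$, and $\sum_y|\lambda_y|^2\le M^{-2k}N_{k,n}(M)$.
Write $|G(\alpha)|^k=\chi(\alpha)G(\alpha)^k$ with $|\chi(\alpha)|=1$. The
H\"older and Cauchy inequalities give
$$
(\E|G|)^{2k}\le\left(\E|G|^k\right)^2
\le M^{-2k}N_{k,n}(M)\sum_y\left|\E\,\chi(\alpha)\e(\alpha\cdot y)\right|^2 .
$$
Expand the square. For $j\in\cJ$ the sum over $y_j$ consists of complete
periods, so it vanishes unless $\alpha_j-\alpha_j'\in\Z_2$. Hence the sum over
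$y$ is at most $k^nM^{n(n+1)/2}\Pi$. It remains to apply Lemma~\ref{lem:mvt}
with $r=\Lambda n$.
\end{proof}

\subsection{Counting large sums}

Theorems~\ref{thm:all} and~\ref{thm:main} both rest on the next statement.

\begin{prop}\label{prop:count}
Let $\mu\ge4$, $T\ge0$, $P\ge1$ and $X\ge2^{4\mu}$ be integers and let
$2^{-\mu}\le\eps\le1$. Put
$$
\lambda=\beta+\mu,\qquad \kappa=\mu/\lambda,\qquad d=(t-T)/\lambda,
$$
and assume that $\kappa d\ge1000$ and $P\le\kappa d\mu/8$. Let
$\cZ\subseteq\cP$ be a nonempty set such that $|W_z(X)|\ge\eps$ for all
$z\in\cZ$, and $T\le\val(z-z')<T+P$ for all distinct $z,z'\in\cZ$. Then for
every integer $\Lambda\ge1$,
$$
\log\#\cZ\ll\Lambda d^2\log(2/\eps)+e^{-\Lambda}P/\kappa .
$$
\end{prop}

\begin{proof}
Since $\#\cZ\le2^{3P}$, we may assume that $P\ge\kappa d^2$. Set
$$
M=2^\mu,\qquad n=\fl{2d},\qquad K=\rf{\frac{800P}{\kappa d^2}},\qquad
\ell=\fl{\frac{\mu}{5K}} .
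$$
We have $\mu/(5K)\ge\kappa d^2\mu/(4005P)\ge8d/4005>1$, and therefore
\begin{equation}\label{eq:ell}
\ell\gg\kappa d^2\mu/P\gg d .
\end{equation}
Let $\cJ$ be the set of integers $j$ with
\begin{equation}\label{eq:J}
\mu j/2\le t-T-\lambda j\le(\mu-1)j .
\end{equation}
These inequalities define a subinterval of $[d/2,d]$ of length
$$
\frac{d\lambda(\mu/2-1)}{(\lambda+\mu-1)(\lambda+\mu/2)}\ge\frac{\kappa d}{12}.
$$
As $32P/(Kd)\le\kappa d/25$ and $\kappa d\ge1000$, the set $\cJ$ satisfies the
condition of Lemma~\ref{lem:sep} with $j_0=d/2$. Also, for $j\in\cJ$,
\begin{equation}\label{eq:room}
P+K\ell j\le\mu j/4+\mu j/5<t-T-\lambda j .
\end{equation}

We first turn a product of $\ell$ sums into Weyl sums. Let $q_i=2^{\mu+Ki}$ for
$0\le i<\ell$. If $0\le x<M$, then $q_ix\le2^{11\mu/5}$. So replacing $y$ by
$y+q_ix$ in the summand of $W_z(X)$ changes $W_z(X)$ by at most
$2^{1-9\mu/5}\le\eps/(4\ell)$, where we have used $\ell\le\mu/4000$. Hence for
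$z_0,\ldots,z_{\ell-1}\in\cZ$,
$$
\prod_{i=0}^{\ell-1}\frac1X\sum_{y=0}^{X-1}\e\left(f_{z_i}(y+q_ix)/2^t\right)
=(1+\theta)\prod_{i=0}^{\ell-1}W_{z_i}(X),\qquad|\theta|\le e^{1/4}-1<\frac12 .
$$
Average this over $x$, expand the product on the left, and let the $z_i$ be
independent and uniform in $\cZ$. We find fixed integers
$y_0,\ldots,y_{\ell-1}$ for which
\begin{equation}\label{eq:large}
\E\left|\frac1M\sum_{x=0}^{M-1}
\e\left(2^{-t}\sum_{i=0}^{\ell-1}f_{z_i}(y_i+q_ix)\right)\right|
\ge\frac{\eps^\ell}2 .
\end{equation}

Fix $z^*\in\cZ$ and let $\omega_x$ be the summand in~\eqref{eq:large} with
every $z_i$ equal to $z^*$. By~\eqref{eq:Taylor} and~\eqref{eq:shift}, the
general summand is $\omega_x\e(\sum_{j\ge0}\alpha_jx^j)$, where
$$
\alpha_j=\frac{(-1)^j2^{\lambda j-t}}{j!}\sum_{i=0}^{\ell-1}2^{Kij}
\left(A_j(z_i[y_i])-A_j(z^*[y_i])\right).
$$
Here $\val(\alpha_j)\ge(\lambda-1)j-(t-T)$. Thus $\alpha_j\in\Z_2$ for $j>n$,
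and by~\eqref{eq:J} we have $M^j\alpha_j\in\Z_2$ for $j\in\cJ$. The constant
term does not affect the absolute value of the sum.

If $\alpha$ and $\alpha'$ come from different tuples in $\cZ^\ell$, then
Lemma~\ref{lem:sep}, \eqref{eq:shift} and~\eqref{eq:room} give $j\in\cJ$ with
$$
\val(\alpha_j-\alpha_j')\le\lambda j-t+T+P+K\ell j<0 .
$$
So Lemma~\ref{lem:sieve} applies with $\Pi=(\#\cZ)^{-\ell}$, and
by~\eqref{eq:large},
$$
(\#\cZ)^\ell\le(2/\eps^\ell)^{2k}\,2^{12nk}M^{n^2e^{-\Lambda}},
\qquad k=\Lambda n^2 .
$$
Take logarithms and divide by $\ell$. By~\eqref{eq:ell} we have $n/\ell\ll1$
and $\mu n^2/\ell\ll P/\kappa$, and the result follows.
\end{proof}

\section{Proofs of the main results}

Throughout this section $m=\log N/\log2\le2t$, and $w\in\Z_2^*$ is defined by
$g^2=\exp(2^\beta w)$. For an integer $L'$ and odd $q$ we put
$z(L',q)=(hag^{-L'},bg^{-L'},qw)\in\cP$, so that
\begin{equation}\label{eq:link}
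h(u_{L'+2qy}-c)\equiv f_{z(L',q)}(y)\pmod{2^t}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:all}}

We take $c_1=10^8$ and write $\delta=|S_h(L,N)|/N$. The exponent of $N$ saved
in the theorem is $O(\eta)$. Hence we may assume that $m$ is large, and any
bound $\delta\ll N^{-\eta'}$ with an absolute $\eta'>0$ is sufficient. Shifting
the summation variable by $2qy$, averaging over $0\le y<X$ and
using~\eqref{eq:link}, we get for odd $q>0$
\begin{equation}\label{eq:delta}
\delta\le\frac1N\sum_{L'=L}^{L+N-1}\left|W_{z(L',q)}(X)\right|+\frac{4qX}N .
\end{equation}

First suppose that $m>c_1\beta^2/t$. Let $\mu=\fl{m/8000}$, $X=2^{4\mu}$, $T=0$
and $P=\mu$. Then $4000\beta^2/t\le\mu\le t/4000$, so in the notation of
Proposition~\ref{prop:count},
$$
\kappa d=\frac{\mu t}{(\beta+\mu)^2}\ge1000 .
$$
We may assume that $\eps=\delta/2\ge2^{-\mu}$. For each odd $q<2^\mu$ the last
term of~\eqref{eq:delta} is at most $2^{-\mu}$, so there is $L'$ with
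$|W_{z(L',q)}(X)|\ge\eps$. The resulting $2^{\mu-1}$ triples have third
coordinates which are distinct modulo $2^\mu$. Proposition~\ref{prop:count}
now gives
$$
\mu\ll\Lambda d^2\log(4/\delta)+e^{-\Lambda}\mu/\kappa .
$$
Choose $\Lambda=\rf{\log(C/\kappa)}$, with an absolute constant $C$ large
enough to absorb the last term. Since $d\ll t/(m+\beta)$ and
$\Lambda\ll\log(2+\beta/m)$, we obtain
$$
\log(4/\delta)\gg\frac{m(m+\beta)^2}{t^2\log(2+\beta/m)},
$$
as required.

It remains to consider $8\beta<m\le c_1\beta^2/t$. Then $4<t/\beta<c_1/8$, so
$m\ll\beta$ and the degree $n=\fl{2t/\beta}\ge8$ is bounded. Let
$X=M=2^{2\beta}$ and let $q$ be uniform among the odd integers in
$[1,2^\beta]$. By~\eqref{eq:delta}, for some $L'$,
$$
\delta\le\E\left|W_{z(L',q)}(M)\right|+2^{2-5\beta}.
$$
By~\eqref{eq:Taylor}, this is a Weyl sum of degree at most $n$ whose
coefficients $\alpha_j$ are $q^j2^{\beta j-t}/j!$ times units independent of
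$q$. Choose an odd $j$ with $\beta\le t-\beta j<3\beta$. Then $j\ge3$ and
$$
\beta\le-\val(\alpha_j)\le3\beta+j\le2\beta j .
$$
As $q\mapsto q^j$ permutes the odd residues modulo $2^\beta$,
Lemma~\ref{lem:sieve} applies with $\cJ=\{j\}$ and $\Pi=2^{1-\beta}$. Taking a
bounded $\Lambda$ with $n^2e^{-\Lambda}\le1/4$, we get
$\delta\ll2^{-\beta/(4\Lambda n^2)}$, which is sufficient.

\subsection{Proof of Proposition~\ref{prop:sharp}}

Put $Y=2^{\beta-1}$ and $d=t/(\beta-1)$. Then
$$
u_n\equiv\frac1{2-(1+Y)^n}=\sum_{i\ge0}\theta_i(n)Y^i\pmod{2^t},
$$
where $\theta_i(n)$ are the integer coefficients of the formal expansion in
$Y$. The coefficients of $(1+Y)^n-1$ are nonnegative and are majorised by those
of $nY/(1-nY)$. Hence $0\le\theta_i(n)\le(2N)^i$ for $0\le n<N$. By assumption
$(2N)^d\le2^{\beta-6}$, so
$$
0\le u_n/2^t\le\sum_{i<d}(2N)^iY^{i-d}\le2(2N)^d/Y\le1/16 .
$$
Thus the real part of $S_1(0,N)$ is at least $N\cos(\pi/8)>0.9N$.

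\subsection{Proof of Theorem~\ref{thm:main}}

It is enough to treat $h=1$, $L=0$ and $c=0$. Let $C$ be a large and $c_2,c_3$
be small absolute constants, and put
$$
\Lambda=\rf{\log(C/\sigma)},\qquad
\eps=2\exp\left(-c_3\frac{\sigma m^2}{t\Lambda}\right).
$$
If $m\ge c_2\sigma t$, then $\rho\gg\sigma$ and~\eqref{eq:main} follows from
Theorem~\ref{thm:all} for every triple. If $\sigma m^2/(t\Lambda)$ is bounded,
then~\eqref{eq:main} is trivial. So we consider only those $N$ for which
\begin{equation}\label{eq:range}
m<c_2\sigma t\qquad\text{and}\qquad\sigma m^2/(t\Lambda)\ \text{is large}.
\end{equation}
In particular, $m$ and $\sigma t$ are large. Let $\cE_t(\sigma)$ be the set of
triples $(a,b,g)$ such that $|S_1(0,N)|\ge\eps N$ for some $N>2^{8\beta}$
satisfying~\eqref{eq:range}. All other triples obey~\eqref{eq:main}, and we
have to show that $\#\cE_t(\sigma)\le2^{\sigma t}$.

Fix $N$, an integer $\beta<m/8$ and $X\in\{\fl{N/2},\rf{N/2}\}$. Put
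$\mu=\fl{m/5}$. Then $\beta\le\mu$, so $\kappa\ge1/2$. Moreover $X\ge2^{4\mu}$
and $2^{-\mu}\le\eps\le1$. Let $R(T)$ be the number of residue classes modulo
$2^T$ which contain some $z\in\cP$ with $|W_z(X)|\ge\eps$. We may assume that
such $z$ exist, so that $R(0)=1$.

For $0\le T\le(1-\sigma/12)t$ take $P=\fl{(t-T)/32}\ge(t-T)/64$. Then
$P\le\kappa^2(t-T)/8=\kappa d\mu/8$, and $\kappa d\gg\sigma t/m>1/c_2$, so that
$\kappa d\ge1000$. Inside each class modulo $2^T$, apply
Proposition~\ref{prop:count} to representatives of the classes counted by
$R(T+P)$. This gives
$$
\log R(T+P)-\log R(T)\ll\Lambda\frac{(t-T)^2}{m^2}\log(2/\eps)+e^{-\Lambda}P .
$$
We start at $T=0$ and iterate until $T>(1-\sigma/12)t$. The numbers $t-T$
decrease geometrically, so for the final value of $T$,
$$
\log R(T)\ll\Lambda\frac{t^2}{m^2}\log(2/\eps)+e^{-\Lambda}t
\le\left(c_3+\frac1C\right)\sigma t .
$$
With a suitable choice of $c_3$ and $C$ we get $R(T)\le2^{\sigma t/8}$, and
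hence
$$
R(t)\le2^{3(t-T)}R(T)\le2^{3\sigma t/8}.
$$

Now let $|S_1(0,N)|\ge\eps N$. Separating even and odd indices and
using~\eqref{eq:link}, we see that $|W_z(X)|\ge\eps$ either for $z=(a,b,w)$ and
$X=\rf{N/2}$, or for $z=(a/g,b/g,w)$ and $X=\fl{N/2}$. In either case the class
of $z$ modulo $2^t$ determines $g\in\cR_t$ up to sign, and then it determines
$a$ and $b$. So each pair $(N,\beta)$ contributes at most
$4\cdot2^{3\sigma t/8}$ triples. By~\eqref{eq:range} there are at most
$c_2\sigma t\,2^{c_2\sigma t}$ such pairs. As $c_2$ is small and $\sigma t$ is
large, the total is at most $2^{\sigma t}$.

\subsection{Proof of Corollary~\ref{cor:dim}}

Let $\mathcal H(\sigma)$ consist of those $g\in\Z_2^*$ which, for infinitely
many $t$, reduce to the third coordinate of an element of $\cE_t(\sigma)$. At
stage $t$ these form at most $2^{\sigma t}$ discs of diameter $2^{-t}$, so
$\mathcal H(\sigma)$ has Hausdorff dimension at most $\sigma$. Thus
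$\{\pm1\}\cup\bigcap_{j\ge2}\mathcal H(1/j)$ has dimension zero. For any other
$g$ there is $\sigma$ such that~\eqref{eq:main} holds for all large $t$. The
remaining $t$, and the lengths $N\le2^{8\beta}$, are absorbed in $c(g)$.

\subsection{Proof of Theorem~\ref{thm:discr}}

In each part, denote the claimed bound by $\delta$ and put $H=\fl{\delta^{-2}}$.
By the Erd\H os--Tur\'an inequality~\cite[Theorem~1.21]{DrTi},
\begin{equation}\label{eq:ET}
D(L,N)\ll\frac1H+\frac1N\sum_{h=1}^H\frac{|S_h(L,N)|}h .
\end{equation}
Write $h=2^sh'$ with odd $h'$. Then $S_h(L,N)$ is the sum with frequency $h'$
and modulus $2^{t-s}$. If $\eta_0$ is small enough, then $s\le t/2$ in
part~(i) and $s\le\sigma t/4$ in part~(ii). Hence $N\le2^t\le4^{t-s}$. The
hypotheses also give $\beta<t/2$, so the value of $\beta$ is the same for the
smaller modulus.

In part~(i) we apply Theorem~\ref{thm:all} with $t-s$ in place of $t$. In
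part~(ii) we apply Theorem~\ref{thm:main} with $t-s$ and $\sigma/4$ in place of
$t$ and $\sigma$. The latter excludes at most
$$
\sum_{0\le s\le\sigma t/4}2^s\,2^{\sigma t/4}
\le(\sigma t/4+1)2^{\sigma t/2}\le2^{\sigma t}
$$
multipliers in $\cR_t$. In both parts, for small $\eta_0$ we obtain
$S_h(L,N)\ll\delta^2N$ for all $h\le H$. Now~\eqref{eq:ET} gives
$D(L,N)\ll\delta^2\log(2/\delta)\ll\delta$.

\section{Comments}

It is natural to expect that~\eqref{eq:main} holds without exceptions, and we
have not been able to prove this. Proposition~\ref{prop:count} explains where
the two exponents come from. For bounded $\beta$, it allows roughly
$\exp(\rho^{-2})$ triples whose sums have size comparable to $N$. Translations
and dilations turn one such triple into only $N^{O(1)}$ others, which yields a
contradiction when $\log N\gg\rho^{-2}$, that is, when $\log N\gg t^{2/3}$. On
the other hand, $\exp(\rho^{-2})$ is already much smaller than the number of
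multipliers when $\log N\gg t^{1/2}$.

We have no reason to believe that $t^{1/2}$ is the true threshold when $\beta$
is bounded. The only obstruction known to us occurs at lengths of order $t$,
for instance for $u_n=3^n$ and $N\le t/2$. It would be interesting to decide
whether almost all multipliers admit cancellation, uniformly in the other
parameters, for $N$ as small as a power of $t$.

\end{document}
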